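\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\boldsymbol K}
\let\le\leqslant
\let\ge\geqslant

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Real solutions in Schubert's problem]
{Possible numbers of real solutions\\ in Schubert's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all possible numbers of real $n$-planes meeting $n(d-n)$ given subspaces of codimension $n$ in $\C^d$, when the given subspaces are permuted by the complex conjugation. Every integer between zero and the degree of the Grassmannian $\Gr(n,d)$ that has the parity of the degree occurs. The instances without real solutions come from a degeneration in which the equations acquire a circle symmetry. The same symmetry gives, for all even $m$ and $n$, an open set of linear systems with $m$ inputs, $n$ outputs and $mn$ states that no real static output feedback can stabilize.
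\end{abstract}

\maketitle

\section{Introduction}

An enumerative problem has a fixed number of complex solutions, while the number of its real solutions depends on the data. The full list of values of the latter number is known for few problems. We determine this list for the basic problem of Schubert calculus. Let $d=m+n$ and $N=mn$. Schubert's problem asks for the $n$-dimensional planes in $\C^d$ that meet $N$ given $m$-dimensional planes nontrivially. For generic data the number of solutions is the degree of the Grassmannian,
\begin{equation}\label{degree}
D\,=\,N!\,\prod_{i=0}^{n-1}\frac{i!}{(m+i)!}\,.
\end{equation}
An instance of the problem is called real if the complex conjugation permutes the given planes. The number of real solutions of a generic real instance is at most $D$ and is congruent to $D$ modulo two.

The upper bound is attained. This was proved by Sottile \cite{S}, and for all Schubert problems in Grassmannians by Vakil \cite{V}. All solutions are real if the given planes osculate the rational normal curve at real points \cite{MTV}, or are secant to it along disjoint intervals \cite{KP}.

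Small numbers of real solutions have been studied mostly for osculating planes, where strong restrictions hold. Eremenko and Gabrielov \cite{EG1} obtained a positive lower bound for odd $d$ from the degree of the real Wronski map. Mukhin and Tarasov \cite{MT} found a bound that depends on the number of conjugate pairs, given by the signature of a Hermitian form in the Gaudin model. Levinson and Purbhoo \cite{LP} identified that bound with a topological degree; see \cite{BL} for other fields. There are also gaps in the lists of values \cite{HHS} and congruences modulo four \cite{HSZ}.

These results leave open whether any restriction besides parity holds for arbitrary planes. In particular, one would like to know if a real solution can fail to exist whenever $D$ is even. This question also arises in the pole placement problem of control theory, see \cite{BB}, \cite{RS}. For even $m$ and $n$, osculating instances without real solutions were constructed in \cite{EG2}. For odd $d$, and also for $\Gr(3,6)$ and $\Gr(3,8)$, the results above show that no such osculating instance exists.

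We prove that parity is the only restriction. For all $m$ and $n$, every integer between $0$ and $D$ that is congruent to $D$ modulo two is the number of real solutions of a real instance with $D$ distinct complex solutions, see Theorem~\ref{main}.

The main step is the construction of instances with no real solutions. If $N$ sufficiently general equations on the real Grassmannian are invariant under a circle, then they descend to a set of dimension $N-1$ and have no solutions. For even $m$ and $n$, a complex structure on $\R^d$ supplies such a circle. This circle action was used by Feh\'er and Matszangosz \cite{FM2} to study a different class of Schubert problems. For general $m$ and $n$, we let the circle rotate about half of the coordinates. Our equations are then not invariant. However, we choose the planes in groups of four depending on a parameter $\eps$, so that suitable combinations of the equations become invariant as $\eps\to0$, uniformly on the real Grassmannian.

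The circle action also applies to stabilization by static output feedback, see \cite{BA}, \cite{E}. We show that for even $m$ and $n$, stabilizability is not a generic property of systems with $m$ inputs, $n$ outputs and $mn$ states, see Theorem~\ref{stab}. We do not settle the pole placement or stabilization problems when $m$ or $n$ is odd.

In Section~\ref{problem sec} we fix notation, and in Section~\ref{gap sec} we show that the list of values has no gaps. Section~\ref{circle sec} contains two lemmas from multilinear algebra. We construct instances without real solutions for $m,n\ge3$ in Section~\ref{unreal sec}, and treat the case $n=2$ in Section~\ref{line sec}. The main theorem is proved in Section~\ref{main sec}, and the result on stabilization in Section~\ref{stab sec}. In Section~\ref{compare sec} we compare our results with earlier ones.

\section{Schubert's problem}\label{problem sec}

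In this section we define real instances and recall why all their solutions can be real.

Let $\Gr(n,d)$ be the Grassmannian of $n$-dimensional planes in $\C^d$, and let $\Gr^\R(n,d)$ be the set of its real points. If $m=1$ or $n=1$, then $D=1$ and there is nothing to prove, so we assume that $m,n\ge2$. An {\it instance\/} is a point $\bK=(K_1,\dots,K_N)$ of $Y=\Gr(m,d)^N$. Its set of solutions is
\[
\Omega(\bK)=\{V\in\Gr(n,d)\ |\ V\cap K_i\ne0,\ \ i=1,\dots,N\}.
\]
The $i$-th condition reads $\langle\kappa_i,\omega_V\rangle=0$, where $\omega_V\in\Lambda^n\C^d$ is the Pl\"ucker vector of $V$ and $\kappa_i$ is a decomposable $n$-form with kernel $K_i$. The instance is {\it transversal\/} if $\Omega(\bK)$ consists of exactly $D$ points. These points are then simple.

For $0\le c\le N/2$, let $Y_c\subset Y$ be the set of instances such that $K_{2i}=\overline{K}_{2i-1}$ for $i\le c$ and $K_{2c+1},\dots,K_N$ are real. It is a connected manifold and a real form of $Y$. Hence a complex subvariety of codimension $s$ in $Y$ meets $Y_c$ in real codimension at least $s$. In particular, transversal instances are dense in $Y_c$.

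\begin{prop}\label{max}
For every $c$, there is a transversal instance in $Y_c$ with $D$ real solutions.
\end{prop}

\begin{proof}
Identify $\C^d$ with the space of polynomials of degree less than $d$. Let $F_i(z)$ be the subspace of polynomials vanishing at $z$ to order at least $d-i$, and let $\Omega_\lambda(z)$ be the Schubert varieties for this flag. An intersection of varieties $\Omega_{\lambda^{(i)}}(z_i)$ with distinct real $z_i$ is empty if $\sum|\lambda^{(i)}|>N$, see \cite{EH}. It consists of simple real points if $\sum|\lambda^{(i)}|=N$, see \cite{MTV}.

Take distinct real $z_1,\dots,z_{N-c}$. For $i\le c$, choose a nonreal plane $K_{2i-1}$ between $F_{m-1}(z_i)$ and $F_{m+1}(z_i)$. A plane $V$ meets both $K_{2i-1}$ and its conjugate if and only if $V\in\Omega_{(2)}(z_i)\cup\Omega_{(1,1)}(z_i)$. Let the remaining planes be $F_m(z_i)$, $i>c$. Then $\Omega(\bK)$ is a union of $2^c$ intersections of the above kind. They are disjoint because $\Omega_{(2)}(z)\cap\Omega_{(1,1)}(z)=\Omega_{(2,1)}(z)$. By the Pieri rule, they have $D$ points in total.
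\end{proof}

From now on, a {\it generic\/} point of a real parameter space is a point outside a semialgebraic subset of smaller dimension. Semialgebraic sets are measured by their real dimension.

\begin{lem}\label{dim}
Let all sets, maps and actions below be semialgebraic.
\begin{enumerate}
\item[(a)] Let $U$ be a real vector space and $I\subset X\times U$. If every fiber of $I$ over $X$ has codimension greater than $\dim X$ in $U$, then a generic point of $U$ lies in none of these fibers.
\item[(b)] Let $X_\eps$, $\eps>0$, be a family of subsets of dimension at most $s$ in a compact set. Then the limits of sequences of points $x_\eps\in X_\eps$ with $\eps\to0$ form a semialgebraic set of dimension at most $s$.
\item[(c)] Let a circle act on a set $X$ of dimension at most $s$, with the fixed locus of dimension less than $s$. Then the image of $X$ under an invariant map has dimension less than $s$.
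\end{enumerate}
\end{lem}

\begin{proof}
Items (a) and (c) follow by counting dimensions of fibers. In item (b), the limits lie in the frontier of the set $\bigcup_\eps X_\eps\times\{\eps\}$, which has dimension at most $s+1$. The frontier of a semialgebraic set has smaller dimension than the set, see \cite[Section~2.8]{BCR}.
\end{proof}

\section{Absence of gaps}\label{gap sec}

In this section we show that the number of real solutions can be changed in steps of two. The proof of the next lemma is a variant of the classical biduality argument for discriminants.

\begin{lem}\label{fold}
There is a subvariety $Y'\subset Y$ of codimension at least two such that for $\bK\notin Y'$ the set $\Omega(\bK)$ is finite and has at least $D-1$ points.
\end{lem}

\begin{proof}
The variety $Z=\{(V,\bK)\ |\ V\in\Omega(\bK)\}$ is irreducible and $\dim Z=\dim Y$. Let $\pi:Z\to Y$ be the projection. Let $Z^\circ\subset Z$ be the smooth open subset where every $V\cap K_i$ is a line. Its complement has codimension three. At a point of $Z^\circ$, let $v_i$ span $V\cap K_i$ and let $\varphi_i$ be a linear form with kernel $V+K_i$. A tangent vector to $Z^\circ$ is a collection of maps $\xi\in\Hom(V,\C^d/V)$ and $\eta_i\in\Hom(K_i,\C^d/K_i)$ such that
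\begin{equation}\label{tangent}
\varphi_i(\xi v_i)=\varphi_i(\eta_iv_i),\qquad i=1,\dots,N.
\end{equation}
Up to a unit, the Jacobian of $\pi$ is the determinant $\Theta$ of the $N$ tensors $v_i\otimes\varphi_i$ in the $N$-dimensional space $V\otimes(\C^d/V)^*$.

We claim that $\Theta$ is an irreducible polynomial in the vectors $v_i,\varphi_i$. It is linear in each of them, so each vector enters exactly one irreducible factor. Choose bases $e_a$ of $V$ and $f_b$ of $(\C^d/V)^*$, and let the first $N-1$ tensors be
\begin{equation}\label{tensors}
(e_1+e_2)\otimes(f_1-f_2)\qquad\text{and}\qquad e_a\otimes f_b,\quad (a,b)\ne(1,1),(2,2).
\end{equation}
Then $\Theta$ becomes a bilinear form of rank two in $v_N,\varphi_N$. Hence $v_N$ and $\varphi_N$ enter the same factor, and likewise for the other indices. Thus the factors define a partition of $\{1,\dots,N\}$ that is invariant under all permutations. It is not the partition into singletons, because $\Theta$ vanishes whenever $(v_1,\varphi_1)=(v_2,\varphi_2)$. This proves the claim.

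The variety $Z^\circ$ is a smooth fibration with irreducible fibers over the variety of collections $(V,\C v_i,\C\varphi_i)$. Therefore the ramification divisor $Z_1\subset Z^\circ$ is reduced and irreducible. By \eqref{tensors} and symmetry, at a generic point of $Z_1$ any $N-1$ of the tensors are linearly independent. At such a point the relation $\sum\gamma_i\,v_i\otimes\varphi_i=0$ is unique up to a factor and all $\gamma_i$ are nonzero. The vectors $v_i$ span $V$, since $N-1>(n-1)m$.

All instances that are not transversal lie in $\pi(Z_1)\cup\pi(Z\setminus Z^\circ)$. So we may assume that the closure $B$ of $\pi(Z_1)$ is a hypersurface, and it suffices to consider a generic point $\bK\in B$. The fiber over $\bK$ is finite, and each of its multiple points $V$ is a generic point of $Z_1$. Since $Z_1$ is reduced, near that point $\pi$ has the form $(t,w)\mapsto(t^2,w)$. Thus $V$ is a double solution, and the image of $d\pi$ is the tangent space to $B$. By \eqref{tangent}, this tangent space is given by the equation $\sum\gamma_i\,\varphi_i(\eta_iv_i)=0$. It determines the lines $\C v_i$, and hence $V$. Therefore the fiber has only one multiple point.
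\end{proof}

\begin{prop}\label{nogap}
Suppose some transversal instance in $Y_c$ has $r_0$ real solutions. Then every integer $r$ with $r_0\le r\le D$ and $r\equiv D\pmod 2$ is the number of real solutions of a transversal instance in $Y_c$.
\end{prop}

\begin{proof}
The set $Y_c\setminus Y'$ is connected. If a point of this set has $s$ simple real solutions, then the nearby transversal instances in $Y_c$ have $s$ or $s+2$ real solutions. Suppose the value $r$ is not attained. Then near each point the values are either all less than $r$ or all greater than $r$. This splits $Y_c\setminus Y'$ into two disjoint open subsets. Both are nonempty by the assumption and Proposition~\ref{max}, a contradiction.
\end{proof}

\section{Circle action and middle components}\label{circle sec}

In this section we single out the components of a real Pl\"ucker vector that will survive in our degeneration.

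Let $\R^d=E_0\oplus E_1$ and $d_i=\dim E_i$, where $E_1$ carries a complex structure $J$. Let $E_\pm\subset E_1\otimes\C$ be the eigenspaces of $J$ with eigenvalues $\pm\sqrt{-1}$, and set $E_0^\C=E_0\otimes\C$. The circle $T=\{e^{\theta J}\}$ acts on $\R^d$, trivially on $E_0$. For $\omega\in\Lambda^n\R^d$, denote by $\omega_j$ its component in $\Lambda^{n-j}E_0\otimes\Lambda^jE_1$. The {\it middle component\/} $\mu_j(\omega)$ is the component of $\omega$ in
\[
M_j=\Lambda^{n-j}E_0^\C\otimes\Lambda^{\lceil j/2\rceil}E_+\otimes\Lambda^{\lfloor j/2\rfloor}E_-\,.
\]
Let $M^{\rm ev}$ and $M^{\rm odd}$ be the sums of the spaces $M_j$ over even and odd $j$. The circle acts trivially on $M^{\rm ev}$ and by scalars on $M^{\rm odd}$. Fix norms on all these spaces.

\begin{lem}\label{middle}
There is a constant $C$ such that $|\omega_j|\le C\,|\mu_j(\omega)|$ for all $j$ and all real decomposable $\omega$.
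\end{lem}

\begin{proof}
Write $\omega_j=\sum_Ie_I\otimes\eta_I$, where $e_I$ runs over a monomial basis of $\Lambda^{n-j}E_0$. Each $\eta_I$ is obtained from $\omega$ by contractions with real linear forms and the projection to $E_1$, so it is real and decomposable. By compactness, it suffices to show that a nonzero real decomposable $\eta\in\Lambda^jE_1$ has a nonzero middle component.

The subspace of $E_1$ defined by $\eta$ has a basis $v_1,Jv_1,\dots,v_a,Jv_a,w_1,\dots,w_b$, in which the vectors $v_i,w_i$ are linearly independent over $\C$. Their projections $v_i^\pm,w_i^\pm$ to $E_\pm$ are linearly independent, and $\eta$ is proportional to
\[
\bigwedge_{i=1}^a\,(v_i^+\wedge v_i^-)\,\wedge\,\bigwedge_{i=1}^b\,(w_i^++w_i^-).
\]
The terms with $\lceil b/2\rceil$ factors $w_i^+$ make up the middle component, and they do not cancel.
\end{proof}

A real plane $V$ is {\it split of type\/} $j$ if $V=V_0\oplus V_1$ with $V_i\subset E_i$ and $\dim V_1=j$. Such planes, if they exist, form a product of two Grassmannians, of total dimension
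\[
\delta_j=(n-j)(d_0-n+j)+j\,(d_1-j).
\]
Let $\Sigma_j$ be the set of points $[\mu_j(\omega_V)]$ in the complex projective space $\mathbb P(M_j)$, where $V$ is split of type $j$. The map $V\mapsto[\mu_j(\omega_V)]$ is $T$-invariant. So by Lemma~\ref{dim}(c),
\begin{equation}\label{Sigma}
\dim\Sigma_j\le\delta_j,\qquad\text{and}\qquad\dim\Sigma_j\le\delta_j-1\quad\text{if}\quad0<j<d_1.
\end{equation}

Let $U$ be the complex vector space of collections $u=(a_1,b_1,\dots,a_n,b_n)$, where $a_i\in(E_0^\C)^*$, \,$b_i\in E_+^*$ for odd $i$, and $b_i\in E_-^*$ for even $i$. We extend these forms by zero to the other summands of $\C^d=E_0^\C\oplus E_+\oplus E_-$. Set
\[
\psi_j(u)=b_1\wedge\dots\wedge b_j\wedge a_{j+1}\wedge\dots\wedge a_n.
\]
These forms span $M_j^*$, and $\langle\psi_j(u),\omega\rangle=\langle\psi_j(u),\mu_j(\omega)\rangle$. For $x=\sum_jx_j$ with $x_j\in M_j$, define a polynomial on $U$ by
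\[
\Phi_x(u)=\sum_j\,\langle\psi_j(u),x_j\rangle.
\]
It is linear in each pair $u_i=(a_i,b_i)$. Its $j$-th term has degree $j$ in the variables $b_1,\dots,b_n$. Hence $\Phi_x\ne0$ for $x\ne0$.

\begin{lem}\label{irred}
Let $x\in M^{\rm ev}$ be nonzero, and let each $x_j$ be a limit of vectors $\mu_j(\omega)$ with real decomposable $\omega$. If $\Phi_x$ is reducible, then $[x]\in\Sigma_j$ for some $j$.
\end{lem}

\begin{proof}
A factorization of $\Phi_x$ divides the indices $1,\dots,n$ into two nonempty classes, according to which factor depends on $u_i$. Let $j'$ and $j''$ be the smallest and the largest $j$ with $x_j\ne0$. Taking the terms of the lowest and the highest degree in $b$, we get factorizations of $\langle\psi_j(u),x_j\rangle$ for $j=j'$ and $j=j''$, with the same two classes.

A nonzero skew-symmetric bilinear form is not a product of two linear forms. Hence, for $j=j'$ and $j=j''$, each of the sets
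\begin{equation}\label{groups}
\{i>j\},\qquad\{i\le j,\ i\text{ odd}\},\qquad\{i\le j,\ i\text{ even}\}
\end{equation}
is contained in one class. If $j'<j''$, then $j'+2\le j''$. The first set for $j'$ then meets the second and the third sets for $j''$, so all indices are in one class. This is impossible. Thus $x\in M_j$ for a single even $j$.

One of the two classes is now one of the sets \eqref{groups}. So $x$ is the tensor product of an element of one factor of $M_j$ and an element of the product of the other two factors. The vector $x$ is real, and the conjugation exchanges the last two factors of $M_j$. Hence, if one of those two factors splits off, then so does the other. In all cases, $x=\xi\otimes\eta$ with $\xi\in\Lambda^{n-j}E_0^\C$, and we can take $\xi$ real.

The contraction of $\mu_j(\omega)$ with $b_1\wedge\dots\wedge b_j$ is decomposable for decomposable $\omega$. Passing to the limit, we see that $\xi$ is decomposable. Next, the coefficient of $e_I$ in $\mu_j(\omega)$ is the middle component of a real decomposable vector in $\Lambda^jE_1$. The set of such middle components is closed by the proof of Lemma~\ref{middle}, so $\eta$ belongs to it. Therefore $x=\mu_j(\omega_V)$ for a split plane $V$.
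\end{proof}

\section{Instances without real solutions}\label{unreal sec}

In this section we give the main construction. It is enough to find $N$ decomposable forms, of which $2c$ come in conjugate pairs and the rest are real, with no common zero on $\Gr^\R(n,d)$. This property is open by compactness, so a small perturbation gives a transversal instance in $Y_c$ without real solutions.

For even $j$, let $U_j\subset U$ be the real subspace where all $a_i$ are real and $b_{2i}=\bar b_{2i-1}$ for $2i\le j$. For $u\in U_j$, the form $\psi_j(u)$ is proportional to a real form. The subspace $U_j$ is Zariski dense in $U$. So for $x\ne0$, the equation $\Phi_x(u)=0$ has real codimension two in $U$ and at least one in $U_j$.

We start with the case of an exact symmetry.

\begin{prop}\label{even}
If $m$ and $n$ are even, then for every $c$ there is a transversal instance in $Y_c$ without real solutions.
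\end{prop}

\begin{proof}
Take $E_0=0$. Every real plane is split of type $n$, and $\dim\Sigma_n\le N-1$. Choose generic elements $u$, of which $c$ are in $U$ and $N-2c$ are in $U_n$. By Lemma~\ref{dim}(a), the forms $\psi_n(u)$ have no common zero on $\Sigma_n$. These forms and the conjugates of the first $c$ of them are as required.
\end{proof}

\begin{thm}\label{unreal}
If $m,n\ge3$, then there is a transversal instance in $Y_{\lfloor N/2\rfloor}$ without real solutions.
\end{thm}

\begin{proof}
Set $k=\lfloor N/4\rfloor$. We proceed in four steps.

\smallskip
{\it Step 1. The choice of the circle.}
Let $\Delta=d_0-d_1$. Choose an even $d_1$ with the smallest possible $|\Delta|$. Thus $|\Delta|=1$ for odd $d$, \,$\Delta=0$ for $d\equiv0\pmod4$, and $|\Delta|=2$ for $d\equiv2\pmod4$. In the last case both signs of $\Delta$ are possible. Considering $m$ and $n$ modulo four, we see that $N-4k\le3-|\Delta|$. With $t=n-2j$, we have
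\begin{equation}\label{four}
j=\frac{n-t}2,\quad n-j=\frac{n+t}2,\quad d_1-j=\frac{m-(\Delta-t)}2,\quad d_0-n+j=\frac{m+(\Delta-t)}2,
\end{equation}
and therefore
\[
2\delta_j=N+t\,(\Delta-t).
\]

Call $j$ {\it exceptional\/} if $\delta_j>2k$. Since $t\equiv n\pmod2$, the exceptional indices are as follows.
\begin{itemize}
\item If $N\equiv0\pmod4$, there are none.
\item If $N\equiv1\pmod4$, then $|\Delta|=2$ and there is one, with $t=\Delta/2$. We choose the sign of $\Delta$ so that this index is even.
\item If $N\equiv2\pmod4$, then $|\Delta|=1$ and there is one, with $t\in\{0,\Delta\}$.
\item If $N\equiv3\pmod4$, then $\Delta=0$ and there are two, with $t=\pm1$. One is even and the other is odd.
\end{itemize}
For exceptional $j$ we have $\delta_j=2k+1$. Also $|t|\le1$ and $|\Delta-t|\le1$, so the four numbers \eqref{four} are positive.

Set $s_j=0$ if $j$ is not exceptional. For exceptional $j$, set $s_j=1$ if $N$ is odd and $j$ is even, and $s_j=2$ otherwise. We claim that
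\begin{equation}\label{count}
4k+\sum_js_j=N,\qquad\qquad\dim\Sigma_j<2k+s_j\quad\text{for all }j.
\end{equation}
The equality is clear from the list. For $0<j<d_1$, the inequality follows from \eqref{Sigma}. If $j=0$ or $j=d_1$, then $t=n$ or $\Delta-t=m$, respectively. Since $m,n\ge3$, this gives $2\delta_j\le N-3(3-|\Delta|)<4k$.

\smallskip
{\it Step 2. The limit sets.}
For a real plane $V$ and $\eps>0$, set
\[
x_\eps(V)=\sum_{j\text{ even}}\eps^{j(j+1)/2}\mu_j(\omega_V),\qquad
y_\eps(V)=\sum_{j\text{ odd}}\eps^{j(j+1)/2}\mu_j(\omega_V).
\]
Extend bases of $V\cap E_0$ and $V\cap E_1$ to a basis of $V$ and expand $\omega_V$. Together with Lemma~\ref{middle}, this shows that
\begin{equation}\label{support}
\mu_j(\omega_V)\ne0\quad\Longleftrightarrow\quad\dim(V\cap E_1)\le j\le n-\dim(V\cap E_0).
\end{equation}
In particular, $x_\eps(V)$ and $y_\eps(V)$ are both nonzero if and only if $V$ is not split.

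Let $G'$ be the set of real planes that are not split and have $\mu_j(\omega_V)\ne0$ for all exceptional $j$. Let $G''$ be the set of the other real planes that are not split. The conditions $\dim(V\cap E_1)>j$ and $\dim(V\cap E_0)>n-j$ have codimensions
\[
(j+1)(d_0-n+j+1)\qquad\text{and}\qquad(n-j+1)(d_1-j+1).
\]
Both numbers are at least four for exceptional $j$. Hence $\dim G''\le N-4$ by \eqref{support}.

Let $X'_\eps$ be the image of $G'$ in a product of complex projective spaces under the map
\[
V\mapsto\Bigl(\,[x_\eps(V)],\ [y_\eps(V)],\ \bigl([\mu_j(\omega_V)]\bigr)_{j\text{ exceptional}}\Bigr).
\]
This map is $T$-invariant. A plane fixed by $T$ is preserved by the involution $e^{\pi J}$, so it is split. Thus $\dim X'_\eps\le N-1$ by Lemma~\ref{dim}(c). Let $X''_\eps$ be the image of $G''$ under the map $V\mapsto([x_\eps(V)],[y_\eps(V)])$. Denote by $X'$ and $X''$ the sets of limit points of these families as $\eps\to0$. By Lemma~\ref{dim}(b),
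\begin{equation}\label{limits}
\dim X'\le N-1,\qquad\dim X''\le N-4<4k.
\end{equation}

\smallskip
{\it Step 3. The choice of the planes.}
Take $u^{(1)},\dots,u^{(k)}\in U$. For each exceptional $j$, take $w^{(j)}\in U$ if $s_j=2$, and $w^{(j)}\in U_j$ if $s_j=1$. We claim that for a generic choice, none of the following points exists.
\begin{enumerate}
\item[(i)] A point $[z]\in\Sigma_j$ such that $\Phi_z$ vanishes at all $u^{(l)}$, and also at $w^{(j)}$ if $j$ is exceptional.
\item[(ii)] A point $([x],[y],([z_j]))\in X'$ such that $\Phi_x$ is irreducible, $\Phi_x$ and $\Phi_y$ vanish at all $u^{(l)}$, and $\Phi_{z_j}(w^{(j)})=0$ for all exceptional $j$.
\item[(iii)] A point $([x],[y])\in X''$ such that $\Phi_x$ is irreducible, and $\Phi_x$ and $\Phi_y$ vanish at all $u^{(l)}$.
\end{enumerate}
The polynomials $\Phi_x$ and $\Phi_y$ are nonzero of degree $n$. The first is even in $b$ and the second is odd, so they are not proportional. If $\Phi_x$ is irreducible, they are coprime, and their common zeros have real codimension four in $U$. So for a fixed point, conditions (i), (ii), (iii) on the parameters have codimensions at least $2k+s_j$, \,$N$, \,$4k$, respectively. The claim follows from \eqref{count}, \eqref{limits} and Lemma~\ref{dim}(a).

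Fix such a choice. For $u\in U$, define decomposable forms
\[
\kappa^\pm_\eps(u)=(a_1\pm\eps b_1)\wedge(a_2\pm\eps^2b_2)\wedge\dots\wedge(a_n\pm\eps^nb_n).
\]
Our collection consists of the $2k$ forms $\kappa^\pm_\eps(u^{(l)})$, their conjugates, the forms $\psi_j(w^{(j)})$, and the conjugates of those $\psi_j(w^{(j)})$ with $s_j=2$. By \eqref{count}, there are $N$ forms, and they contain $\lfloor N/2\rfloor$ conjugate pairs.

\smallskip
{\it Step 4. Passing to the limit.}
Suppose these forms have a common real zero $V_\eps$ for a sequence $\eps\to0$. Expand $\kappa^\pm_\eps(u)$. Among the terms with $j$ factors $b_i$, the lowest power of $\eps$ occurs only in $(\pm1)^j\eps^{j(j+1)/2}\psi_j(u)$. All these terms pair only with the component $\omega_j$ of a vector $\omega$. Hence Lemma~\ref{middle} gives
\begin{align*}
\tfrac12\,\langle\kappa^+_\eps(u)+\kappa^-_\eps(u),\omega_V\rangle&=\Phi_{x_\eps(V)}(u)+O\bigl(\eps\,|x_\eps(V)|\bigr),\\
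\tfrac12\,\langle\kappa^+_\eps(u)-\kappa^-_\eps(u),\omega_V\rangle&=\Phi_{y_\eps(V)}(u)+O\bigl(\eps\,|y_\eps(V)|\bigr),
\end{align*}
uniformly over real $V$. So if $z$ is a limit of the unit vectors in the directions of $x_\eps(V_\eps)$, or of $y_\eps(V_\eps)$, then $\Phi_z$ vanishes at all $u^{(l)}$.

If such a limit $z$ lies in $M_j$, then $[z]$ is the limit of the points $[\mu_j(\omega_{V_\eps})]$. For exceptional $j$, the equation $\langle\psi_j(w^{(j)}),\omega_{V_\eps}\rangle=0$ then yields $\Phi_z(w^{(j)})=0$. Since points (i) do not exist, we conclude that $[z]$ belongs to no $\Sigma_j$.

Pass to a subsequence such that the planes $V_\eps$ are all split of the same type, or all in $G'$, or all in $G''$, and such that the relevant unit vectors converge. The first case is impossible, because $\Sigma_j$ is compact. In the other two cases we get limits $x$ and $y$. As $[x]$ belongs to no $\Sigma_j$, the polynomial $\Phi_x$ is irreducible by Lemma~\ref{irred}. So we obtain a point (ii) or (iii), a contradiction.

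Thus for small $\eps$ the forms have no common real zero.
\end{proof}

\section{Grassmannians of lines}\label{line sec}

For $n=2$ the degree $D$ can be odd, and we use induction on $d$. The idea of using imaginary points to force a real rational function to be even comes from the examples of Eremenko and Gabrielov \cite{EG2}; see also \cite{P}. A recursion over binary digits of a similar kind appears in Milgram's construction of nonsingular bilinear maps \cite{M}.

\begin{prop}\label{lines}
If $\min(m,n)=2$, then there is a transversal instance in $Y_0$ with at most one real solution.
\end{prop}

\begin{proof}
Passing to annihilators if necessary, assume that $n=2$. Identify $\C^d$ with the space of polynomials of degree less than $d$. For nonreal $z$, the subspace $K(z)$ of polynomials vanishing at $z$ and $\bar z$ is real and has codimension two. Call a collection of $2d-4$ nonreal points {\it good\/} if the corresponding instance has either no real solution, or a single real solution which is simple. This property of a real instance is open. So it suffices to prove that good collections exist for all $d\ge2$. For $d=2$ the empty collection is good.

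Let $d\ge3$ and $d'=\lceil d/2\rceil$. Take distinct points $z_1,\dots,z_{d-1}$ on the positive imaginary axis and generic points $w_1,\dots,w_{d-3}\in\C$. If $d$ is odd, then $d-3=2d'-4$, and we also require that $w_1^2,\dots,w_{d-3}^2$ be a good collection for $d'$. For a fixed real two-dimensional space $W$ of polynomials, the points $z$ with $W\cap K(z)\ne0$ lie on a real curve. Hence, by Lemma~\ref{dim}(a), for $1\le e<d'$ every $W\in\Gr^\R(2,e+1)$ meets at most $2e-2$ of the subspaces $K(w_i^2)$.

Let $f_1,f_2$ be a real basis of a real solution. The polynomial
\begin{equation}\label{odd}
f_1(x)f_2(-x)-f_2(x)f_1(-x)
\end{equation}
has degree at most $2d-3$ and vanishes at the $2d-2$ points $\pm z_i$, so it is zero. Therefore $f_i(x)=h(x)\,g_i(x^2)$, where $h,g_1,g_2$ are real and $g_1,g_2$ are coprime. Let $W$ be the span of $g_1,g_2$, and let $e=\max(\deg g_1,\deg g_2)$. Then $1\le e\le d'-1$ and $\deg h\le d-1-2e$. Since $h$ is real, it vanishes at no more than $d'-1-e$ of the points $w_i$. For each of the other points, $W$ meets $K(w_i^2)$. Hence
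\[
d-3-(d'-1-e)\le2e-2,
\]
that is, $e\ge d-d'$. For even $d$ this is impossible, and there are no real solutions. For odd $d$ it gives $e=d'-1$. Then $h$ is constant and $W$ is a real solution for the good collection $(w_i^2)$. So there is at most one real solution.

It remains to show that this solution is simple. Consider a first order deformation
\[
g_i(x^2)+t\,\bigl(p_i(x^2)+x\,q_i(x^2)\bigr),\qquad\deg p_i\le e,\quad\deg q_i<e.
\]
The equations at the points $z_i$ say that \eqref{odd} vanishes to first order, that is, $q_1g_2=q_2g_1$. Since $g_1,g_2$ are coprime, $q_1=q_2=0$. The remaining equations are the linearized equations for $W$, and $W$ is a simple solution.
\end{proof}

\section{The number of real solutions}\label{main sec}

We can now give the complete list of values.

\begin{thm}\label{main}
Let $m,n$ be positive integers, $N=mn$, and let $D$ be the degree \eqref{degree}. An integer $r$ is the number of real solutions of a transversal real instance of Schubert's problem in $\Gr(n,m+n)$ if and only if
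\[
0\le r\le D\qquad\text{and}\qquad r\equiv D\pmod2.
\]
Moreover, all these values are attained in $Y_c$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\min(m,n)\ge3$ and $c=\lfloor N/2\rfloor$;
\item[(b)] $\min(m,n)\le2$ and $c=0$;
\item[(c)] $m$ and $n$ are even and $c$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions on $r$ are necessary because nonreal solutions come in pairs. The case $\min(m,n)=1$ is trivial. In the other cases, Theorem~\ref{unreal} and Propositions \ref{lines} and~\ref{even} give a transversal instance in $Y_c$ with at most one real solution. Now apply Proposition~\ref{nogap}.
\end{proof}

\begin{cor}\label{exist}
Every real instance of Schubert's problem in $\Gr(n,m+n)$ has a real solution if and only if either $\min(m,n)=1$, or $\min(m,n)=2$ and $\max(m,n)+1$ is a power of two.
\end{cor}

\begin{proof}
By \cite{B}, these are exactly the cases in which $D$ is odd. For odd $D$, every transversal real instance has a real solution, and by compactness so does every real instance. For even $D$, Theorem~\ref{main} gives an instance with $r=0$.
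\end{proof}

\section{Stabilization by output feedback}\label{stab sec}

In this section we apply the circle action to linear systems
\[
\dot x=Ax+Bu,\qquad y=Cx,\qquad x\in\R^N,\quad u\in\R^m,\quad y\in\R^n,
\]
where as before $N=mn$ and $d=m+n$. A static output feedback $u=Fy$ {\it stabilizes\/} the system if all eigenvalues of $A+BFC$ have negative real parts. Prescribing $N$ distinct eigenvalues leads to an instance of Schubert's problem whose planes lie on a rational curve of degree $N$, see \cite{BB}. These planes cannot be chosen independently, so Proposition~\ref{even} does not apply directly.

\begin{thm}\label{stab}
Let $m$ and $n$ be even. There is a nonempty open set of real triples $(A,B,C)$ of sizes $N\times N$, $N\times m$, $n\times N$ such that for every real $m\times n$ matrix $F$, the matrix $A+BFC$ has an eigenvalue with positive real part.
\end{thm}

For linear maps $P,Q:\R^N\to\R^{N+n}$ and $R:\R^d\to\R^{N+n}$, and for $V\in\Gr^\R(n,d)$, let $\chi_V(s)$ be the determinant of the map
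\[
(sP+Q,\,R|_V):\ \R^N\oplus V\to\R^{N+n}.
\]
It is a polynomial of degree at most $N$, defined up to a nonzero factor. A generic triple $(P,Q,R)$ is brought by $\GL_{N+n}\times\GL_d$ to the normal form
\begin{equation}\label{normal}
(sP+Q)\,x+R(u,y)=(sx-Ax-Bu,\ y-Cx).
\end{equation}
Indeed, first make the map $(x,y)\mapsto Px+R(0,y)$ the identity, and then shift $y$ by a linear function of $u$. In the normal form, $\deg\chi_V=N$ if and only if $V=\{u=Fy\}$ for some $F$. In that case $\chi_V(s)=\det(s-A-BFC)$.

Set $\nu=N/2$ and $q=n/2$. Identify $\R^N$, $\R^{N+n}$, $\R^d$ with $\C^\nu$, $\C^{\nu+q}$, $\C^{d/2}$. Call a triple {\it complex\/} if $P,Q,R$ are $\C$-linear. The planes $V$ remain arbitrary real subspaces.

\begin{lem}\label{base}
For a generic complex triple, $\chi_V\ne0$ for all $V\in\Gr^\R(n,d)$.
\end{lem}

\begin{proof}
We use a consequence of Kronecker's normal form \cite[Chapter~XII]{G}. If a pencil of $l\times l$ matrices has identically zero determinant, then in suitable bases it has a $\tau\times\sigma$ block of zeros with $\sigma+\tau=l+1$. Fix an injective $\C$-linear map $R$.

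Over $\C$, the singular pencils of size $\nu$ have codimension at least
\[
2\sigma\tau-\sigma(\nu-\sigma)-\tau(\nu-\tau)=\nu+1.
\]
The complex $q$-planes $W\subset\C^{d/2}$ form a variety of complex dimension $\nu/2$. So for generic $(P,Q)$, the complex determinant of $(sP+Q,R|_W)$ is a nonzero polynomial for every $W$. We consider only such pairs $(P,Q)$. They have the following property. If $S'\subset\C^\nu$, $V'\subset\C^{d/2}$ and $L'\subset(\C^{\nu+q})^*$ are complex subspaces and $L'$ annihilates $PS'+QS'+RV'$, then
\begin{equation}\label{expand}
\dim_\C S'+\dim_\C L'\le\nu+q-\min(q,\dim_\C V').
\end{equation}
Indeed, choose $W$ contained in $V'$ or containing it. For generic $s$, the map $(sP+Q,R)$ embeds $S'\oplus(V'\cap W)$ into the annihilator of $L'$.

For a real subspace $S$ of a complex vector space, let $S^\flat$ be its largest complex subspace and let $S^\sharp$ be its complex span. Then $\dim_\C S^\flat+\dim_\C S^\sharp=\dim_\R S$.

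Fix a real plane $V$, set $v=\dim_\C V^\flat\le q$, and suppose that $\chi_V=0$. Then there are real subspaces $S\subset\C^\nu$ and $L\subset(\C^{\nu+q})^*$ of dimensions $\sigma$ and $\tau$, with $\sigma+\tau=N+1$, such that the real parts of the forms in $L$ vanish on $PS+QS+RV$. Set
\[
a=\dim_\C S^\flat,\qquad b=\dim_\C L^\flat,\qquad g=\nu-\sigma+a-b.
\]
Inequality \eqref{expand} applies to $(S^\sharp,V^\sharp,L^\flat)$ and to $(S^\flat,V^\flat,L^\sharp)$. It gives
\begin{equation}\label{gbound}
0\le g\le q-v-1.
\end{equation}

We now count parameters, choosing $S^\flat$ and $L^\flat$ first. The subspace $L^\flat$ lies in the annihilator of $RV^\sharp$, of complex dimension $\nu-q+v$. The subspace $L$ lies in the real annihilator of $RV$, of dimension $N$. So $S$ and $L$ depend on at most
\[
2a(\nu-a)+(\sigma-2a)(N-\sigma)\qquad\text{and}\qquad2b(\nu-q+v-b)+(\tau-2b)(N-\tau)
\]
real parameters. In suitable complex coordinates, $S=\C^a\oplus\R^{\sigma-2a}$ and $L=\C^b\oplus\R^{\tau-2b}$. Hence they impose $\sigma\tau-2ab$ independent real conditions on each of $P$ and $Q$. Subtracting the numbers of parameters from $2\sigma\tau-4ab$, we find that the pairs $(P,Q)$ in question have codimension at least
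\[
N+1+2ag+2b\,(q-v-1-g).
\]
By \eqref{gbound}, this exceeds $N=\dim\Gr^\R(n,d)$. Lemma~\ref{dim}(a) completes the proof.
\end{proof}

\begin{lem}\label{deadbeat}
For a generic complex triple, no polynomial $\chi_V$ with $V\in\Gr^\R(n,d)$ is a nonzero multiple of $s^N$.
\end{lem}

\begin{proof}
Pass to the normal form \eqref{normal} by $\C$-linear transformations, and fix $B$ and $C$. Let $\mathcal A$ be the real vector space of $\C$-linear operators on $\C^\nu$. We have to show that for generic $A\in\mathcal A$ there is no real $F$ such that $A+BFC$ is nilpotent.

Fix $F$. The coefficients of the characteristic polynomial of $A+BFC$ are polynomials in $A$. Their terms of the highest degree are the coefficients of the characteristic polynomial of $A$ acting on $\R^N$. The complexification of $\mathcal A$ is the space of pairs of complex $\nu\times\nu$ matrices. On that space, these highest terms define the variety of pairs of nilpotent matrices, which has codimension $2\nu=N$. Hence the operators $A\in\mathcal A$ with nilpotent $A+BFC$ form a set of codimension at least $N$.

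Thus the set $X$ of pairs $(A,F)$ with nilpotent $A+BFC$ has dimension at most $\dim\mathcal A$. The circle of scalars $\zeta$, $|\zeta|=1$, acts on $X$ by $(A,F)\mapsto(A,\zeta F\zeta^{-1})$. At a fixed point $F$ is $\C$-linear, so the fixed locus has dimension at most $\dim\mathcal A-N/2$. By Lemma~\ref{dim}(c), the projection of $X$ to $\mathcal A$ has dimension less than $\dim\mathcal A$.
\end{proof}

The remaining passage from $s^N$ to stable polynomials follows Byrnes and Anderson \cite{BA}.

\begin{proof}[Proof of Theorem~\ref{stab}]
By Lemmas \ref{base} and~\ref{deadbeat}, there is a triple with $\chi_V\notin\R s^N$ for all real $V$. Since $\Gr^\R(n,d)$ is compact, there are $\rho>0$ and a neighborhood of this triple in the space of all real triples, in which no $\chi_V$ has degree $N$ and all roots in the disk $|s|\le\rho$.

Replace $(P,Q)$ by $(\rho P-Q,\,\rho P+Q)$. Then $\chi_V(s)$ is replaced by
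\[
(1-s)^N\,\chi_V\Bigl(\rho\,\frac{1+s}{1-s}\Bigr).
\]
The fraction maps the closed left half-plane into the disk. So we get a nonempty open set of triples for which no $\chi_V$ has degree $N$ and all roots in the closed left half-plane. The union of the translates of this set under $\GL_{N+n}\times\GL_d$ is open and has the same property. It contains a triple in the normal form \eqref{normal}, and hence an open set of such triples.
\end{proof}

\section{Comparison with earlier results}\label{compare sec}

We first compare Theorem~\ref{main} with the bounds for osculating instances having the same number $c=\lfloor N/2\rfloor$ of conjugate pairs. The numerical values of those bounds are taken from \cite{MT}.

\begin{center}
\begin{tabular}{ccccc}
Grassmannian & $c$ & bound of \cite{EG1} & bound of \cite{MT} & values attained in $Y_c$\\
\hline
$\Gr(3,6)$ & $4$ & $0$ & $6$ & $0,2,4,\dots,42$\\
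$\Gr(3,8)$ & $7$ & $0$ & $70$ & $0,2,4,\dots,6006$\\
$\Gr(3,9)$ & $9$ & $12$ & $420$ & $0,2,4,\dots,87516$
\end{tabular}
\end{center}

\smallskip
Thus these bounds are properties of the osculating family, and do not come from an invariant of Schubert's problem itself. The same is true of the congruence modulo four of \cite{HSZ}.

Theorem~\ref{main} does not extend to all Schubert problems. For example, there are six $4$-planes in $\C^8$ that meet each of four generic $4$-planes in dimension two. If the four planes are real, then either two or six of the solutions are real \cite{FM1}. More examples of this kind are given in \cite{FM2}.

For linear systems, Wang \cite{W} proved that a generic system with fewer than $mn$ states admits arbitrary pole placement by real static output feedback. Byrnes and Anderson \cite{BA} showed that with more than $mn$ states even stabilizability is not generic. With exactly $mn$ states, pole placement is generically possible if $D$ is odd \cite{BB}. For even $m$ and $n$, Eremenko and Gabrielov \cite{EG2} found an open set of systems for which some configurations of poles cannot be assigned. Theorem~\ref{stab} shows that all stable configurations can be omitted at once. For $m=n=2$ this was known, see \cite{BA}.

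Our method leaves two questions unanswered when $m,n\ge3$ are not both even. First, the planes in Theorem~\ref{unreal} come in conjugate pairs, and we do not know whether there is an instance without real solutions in which all planes are real. Second, these planes need not lie on a rational curve of degree $N$. So we do not know whether, in this range, pole placement fails for an open set of systems with $mn$ states, cf.~\cite{RS}.

\end{document}
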